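\documentclass[a4paper,USenglish,numberwithinsect]{lipics-v2019}
\title{The minimum cost query problem on matroids with a near-linear number of oracle calls}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Minimum cost queries with a near-linear number of oracle calls}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Matroids and greedoids}
\keywords{Matroids, explorable uncertainty, independence oracle, connectivity}
\nolinenumbers
\hideLIPIcs

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spl}{\operatorname{sp}}
\newcommand{\lo}{\texttt{low}}
\newcommand{\mi}{\texttt{mid}}
\newcommand{\hi}{\texttt{high}}
\newcommand{\core}{\texttt{core}}
\newcommand{\Born}{\texttt{Born}}
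\newcommand{\Dead}{\texttt{Dead}}
\newcommand{\Ext}{\texttt{Extend}}
\newcommand{\Ot}{\widetilde O}

\begin{document}
\maketitle

\begin{abstract}
In the minimum cost query problem, the weight of each element of a matroid is only known to lie in a given set of reals. We must choose, non-adaptively, a cheapest set of weights to reveal so that a minimum weight basis can always be identified. Merino and Soto solved this problem on $n$ elements with $O(n^3)$ time and independence oracle calls. A recent algorithm of Aprile and Ronco for matroid components lowers the number of calls to $O(n^2\log n)$.

Our main result is a Las Vegas algorithm, for arbitrary matroids, uncertainty areas and costs, that makes $O(n\log^9 n)$ oracle calls and runs in $n^2\log^{O(1)}n$ time in expectation. Both bounds are optimal up to polylogarithmic factors. The main step is to compute the connected components of all the matroids in a chain of quotients with a polylogarithmic number of calls per matroid.
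\end{abstract}

\section{Introduction}

We study how efficiently one can decide which uncertain weights must be measured in order to find a minimum weight basis of a matroid. Each element $e$ comes with a set $\A(e)$ of possible weights, its \emph{uncertainty area}, and with a cost $c_e$ for revealing its weight. All the chosen weights are revealed at once. A set $Q$ is a \emph{feasible query} if, whatever values are revealed on $Q$, some basis has minimum weight for all possible values of the other elements. The \emph{minimum cost query problem}, introduced by Merino and Soto~\cite{MS}, asks for a cheapest feasible query. The matroid is given by an independence oracle. To avoid confusion, we reserve the word \emph{call} for the use of this oracle.

As an illustration, take the minimum spanning tree (MST) problem on two parallel edges $e,f$ with $\A(e)=\{1,2\}$. If $\A(f)=\{1,2\}$, it is enough to query either edge. If $\A(f)=\{0,3\}$, querying $f$ is necessary and sufficient. If $\A(f)=\{0,\frac32,3\}$, both edges must be queried. Thus the answer depends on more than the endpoints of the areas.

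Merino and Soto showed that the role of an element is determined by its connected component in a certain minor. There is one such minor per element, and their algorithm decomposes each of them separately, with $O(n^3)$ calls in total. Aprile and Ronco~\cite{AR} recently proved that decomposing one matroid takes $\Theta(n\log n)$ calls. This reduces the total to $O(n^2\log n)$, the best bound that we know from earlier work, and shows that decomposing the minors as unrelated matroids cannot do better. We show that the whole problem is only polylogarithmically more expensive than one decomposition.

\paragraph*{Paper outline and results}
We write $\Ot$ for bounds that hide polylogarithmic factors in $n$. Running times include the time to write down the sets given to the oracle.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a matroid on $n$ elements with arbitrary uncertainty areas and costs, always outputs a minimum cost feasible query, together with a description of all feasible queries. In expectation it makes $O(n\log^9n)$ calls and takes $\Ot(n^2)$ time.
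\end{theorem}

In Section~\ref{sec:prelim} we reduce the problem to computing the components of every matroid in a chain of quotients. One step of the chain can break a component into many pieces, and can change quadratically many edges of a fundamental graph. Nevertheless, in Section~\ref{sec:graphs} we prove that there are only $O(n\log n)$ splits in total. In Section~\ref{sec:anchors} we introduce \emph{anchors}, which let one call test an element during many consecutive steps. In Section~\ref{sec:filters} we give two filters that recognize elements that merge no components during a range of steps. Section~\ref{sec:alg} combines these tools with random sampling.

Section~\ref{sec:alg} also contains lower bounds: the problem needs $\Omega(n)$ calls and $\Omega(n^2)$ time, and the description of all feasible queries needs $\Omega(n\log n)$ calls. We do not determine the exact power of the logarithm, although we show that $O(n\log n)$ calls are not enough for the intermediate problem on chains. We also leave open whether a deterministic algorithm can make $\Ot(n)$ calls.

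\paragraph*{Related Work}
Optimization with queries to uncertain data goes back to Kahan~\cite{Kahan}. For matroids it has been studied in three settings.

\subparagraph*{Adaptive online} Here each query may depend on earlier answers. For open intervals and singletons, the best deterministic competitive ratio is $2$, both for the MST~\cite{EHKMR} and for matroids~\cite{EHK}. Megow, Mei{\ss}ner and Skutella~\cite{MMS} obtain $1+1/\sqrt2$ with randomization.

\subparagraph*{Verification} Here the weights are given, and one wants a cheapest set of queries that proves the optimality of a basis. Erlebach and Hoffmann~\cite{EH} solve this in polynomial time for the MST with open intervals. Diwan, Hellerstein, Megow and Schl\"oter~\cite{DHMS} do so for matroids whose areas are finite unions of intervals.

\subparagraph*{Non-adaptive online} This is our setting, and we use the characterization of feasible queries from~\cite{MS} as a black box. D\"urr, Merino, Soto and Verschae~\cite{DMSV} treat general set selection problems with closed intervals. For the MST with closed intervals they obtain almost-linear time. Their method rests on the fact that, for intervals, there is a unique minimal feasible query. As the example above shows, this fails for general areas.

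\subparagraph*{Further related work} The components of a matroid are those of any of its fundamental graphs~\cite{Krogdahl}. Finding edges of this graph by binary search is due to Chakrabarty et al.~\cite{CLSSW} and Nguyen~\cite{Nguyen}. Lemma~\ref{lem:complete} extends to many matroids at once the procedure of Aprile and Ronco~\cite{AR}, which searches only for edges that leave the current component. We also borrow recursion on time from offline dynamic algorithms~\cite{Eppstein}, heavy paths from Sleator and Tarjan~\cite{ST}, and the scheme of sampling and filtering from Clarkson~\cite{Clarkson} and Karger, Klein and Tarjan~\cite{KKT}. Our sampling analysis adapts the argument of G\"artner and Welzl~\cite{GW}.

\section{Preliminaries. Feasible queries and flags.}\label{sec:prelim}

We follow Oxley~\cite{Oxley} for matroid terminology, and write $X+e$ and $X-e$ for adding and removing an element. Let $\M$ be a matroid on a set $E$ of $n$ elements. Each area $\A(e)\subseteq\mathbb R$ is nonempty, with infimum $L_e$ and supremum $U_e$. The element $e$ is \emph{uncertain} if $L_e<U_e$. Access to the areas is as in~\cite{MS}: all $L_e$ and $U_e$ are given, and an \emph{area test} decides in constant time whether $\A(f)$ meets $(L_e,U_e)$, for any $e,f\in E$. By adding loops of known weight, we assume that $n=2^h$ with $h\ge1$.

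For an uncertain element $e$, let
\begin{gather*}
\lo(e)=\{f: U_f\le L_e\},\qquad \hi(e)=\{f: L_f\ge U_e\},\\
\mi(e)=\{f\ne e:\A(f)\cap(L_e,U_e)\neq\emptyset\}.
\end{gather*}
Let $K_e$ be the connected component of $e$ in $\M'_e=\M/\lo(e)\setminus\hi(e)$.

\begin{theorem}[Merino and Soto {\cite[Section 4]{MS}}]\label{thm:MS}
Let $\core$ be the set of uncertain elements $e$ with $K_e\cap\mi(e)\neq\emptyset$. Call $e,f\notin\core$ equivalent if $e=f$, or if $\A(e)=\A(f)$ has exactly two points and $f\in K_e$. This is an equivalence relation. A set is a feasible query if and only if it contains $\core$ and omits at most one element of each class.
\end{theorem}

The set $\core$ and the classes are the description promised in Theorem~\ref{thm:main}. A cheapest feasible query is obtained from $E$ by omitting a most expensive element of each class, whenever its cost is positive.

We replace the minors $\M'_e$ by a single sequence. Give each element $f$ two \emph{events}, a birth with value $L_f$ and a death with value $U_f$. Sort the $2n$ events by value, with births first in case of ties. Let $\Born_j$ and $\Dead_j$ be the sets of elements whose birth, respectively death, is among the first $j$ events. Put $\M_j=(\M|\Born_j)/\Dead_j$.

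\begin{lemma}\label{lem:sweep}
Let $e$ be uncertain. Let $p$ be the number of events of value at most $L_e$, and $q$ the number of events of value less than $U_e$. For $p\le j\le q$ let $C_j$ be the component of $e$ in $\M_j$. If, for some $p<j\le q$, the element of event $j$ lies in $C_{j-1}\cup C_j$, then $e\in\core$. Otherwise $K_e=C_p$.
\end{lemma}
\begin{proof}
We have $\M'_e=(\M|\Born_q)/\Dead_p$. Hence each $\M_j$ with $p\le j\le q$ is a minor of $\M'_e$, and $C_j\subseteq K_e$. The events $p+1,\dots,q$ have values in $(L_e,U_e)$, so their elements are in $\mi(e)$. This proves the first claim.

In the remaining case, consecutive matroids among $\M_p,\dots,\M_q$ differ by the deletion or contraction of an element outside the component of $e$. So all the $C_j$ are the same set $C$, and $\M_p|C=\M_q|C$. Now $\M_p$ is a restriction of $\M'_e$, while $\M_q$ is a contraction of $\M'_e$ in which $C$ is a separator. Therefore restricting $\M'_e$ to $C$ and contracting it onto $C$ give the same matroid. This means that $C$ is a separator of $\M'_e$, so $K_e=C$.
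\end{proof}

Recall that $\N'$ is a \emph{quotient} of a matroid $\N$ on the same ground set if every circuit of $\N$ is a union of circuits of $\N'$. Equivalently, $\spn_\N(X)\subseteq\spn_{\N'}(X)$ for all $X$. Also equivalently, every flat of $\N'$ is a flat of $\N$. A quotient of the same rank as $\N$ equals $\N$, and duality reverses the quotient relation~\cite[Section 7.3]{Oxley}.

\begin{definition}[Flag]
A flag is a sequence $\N_0,\dots,\N_n$ of matroids on $\{1,\dots,n\}$ such that each is a quotient of the previous one and $B_\tau=\{\tau+1,\dots,n\}$ is a basis of $\N_\tau$. A call to a flag tests the independence of one set in one $\N_\tau$.
\end{definition}

\begin{theorem}\label{thm:flag}
The components of all the matroids of a flag can be computed, without error, with $O(n\log^9n)$ calls and $\Ot(n^2)$ time in expectation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:flag}]
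Extend $\M_j$ to a matroid $\widehat\M_j$ on $E$ by adding the unborn elements as coloops and the dead ones as loops. A set $Y$ is independent in $\widehat\M_j$ if and only if it avoids $\Dead_j$ and the union of $Y\cap\Born_j$ with a basis of $\Dead_j$ is independent in $\M$. One greedy pass finds bases of all the sets $\Dead_j$. After that, a call to any $\widehat\M_j$ costs one call to $\M$.

If event $j$ is the birth of $f$, then $\widehat\M_{j-1}$ is $\widehat\M_j\setminus f$ with $f$ added as a coloop. If it is the death of $f$, then $\widehat\M_j$ is $\widehat\M_{j-1}/f$ with $f$ added as a loop. In both cases $\widehat\M_j$ is a quotient of $\widehat\M_{j-1}$, and the rank drops by at most one. Start with the basis $E$ of $\widehat\M_0$. Whenever the current basis becomes dependent, it still spans and contains a unique circuit; find an element of that circuit by binary search and remove it. This takes $O(n\log n)$ calls. If the $\tau$-th removed element is named $\tau$, the distinct matroids among the $\widehat\M_j$ form a flag.

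Theorem~\ref{thm:flag} now gives the components of every $\M_j$. Using Lemma~\ref{lem:sweep} and area tests, we spend $O(n)$ time per element to decide whether it is in $\core$ and, if not, to find its class. Theorem~\ref{thm:MS} finishes the proof.
\end{proof}

\section{Fundamental graphs of a flag}\label{sec:graphs}

Fix a flag. We call the index $\tau$ a \emph{time}, and write $\spn_\tau$ for the span in $\N_\tau$. Intervals of elements or times are sets of integers. At time $\tau$ the elements of $B_\tau$ are \emph{rows} and the others are \emph{columns}. The fundamental graph $G_\tau$ joins a column $f$ to a row $b$ if $b$ is in the fundamental circuit of $f$, that is, if $f\notin\spn_\tau(B_\tau-b)$. The components of $G_\tau$ are those of $\N_\tau$~\cite{Krogdahl}. For a set $V$, let $\Pi_\tau(V)$ be the partition of $V$ into the components of the induced graph $G_\tau[V]$. We call the parts of a partition its \emph{blocks}.

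The dual matroids in reverse order, with each element $i$ renamed $n+1-i$, form another flag. It has the same fundamental graphs, with rows and columns exchanged and time reversed.

Between times $\tau-1$ and $\tau$, the element $\tau$ turns from a row into a column. Our first lemma says that the graph changes only next to this element.

\begin{lemma}\label{lem:pivot}
Let $f<\tau<b$. If $fb$ is an edge of exactly one of $G_{\tau-1}$ and $G_\tau$, then $f\tau$ is an edge of $G_{\tau-1}$ and $\tau b$ is an edge of $G_\tau$.
\end{lemma}
\begin{proof}
Suppose $f\tau\notin G_{\tau-1}$. The fundamental circuit of $f$ at time $\tau-1$ lies in $B_\tau+f$ and is a union of circuits of $\N_\tau$. Since $B_\tau+f$ contains only one such circuit, $f$ has the same neighbors at both times.

Suppose $\tau b\notin G_\tau$. Then $\spn_\tau(B_\tau-b)$ is a flat of $\N_{\tau-1}$ that contains $B_{\tau-1}-b$ and avoids $b$. So it equals $\spn_{\tau-1}(B_{\tau-1}-b)$, and $fb$ is an edge at both times or at neither.
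\end{proof}

\begin{definition}[Windows and histories]
The windows are $\{1,\dots,n\}$ and, recursively, the two halves of each window with more than one element. The times of a window $I=(s,t]$ are $s,\dots,t$. The history of a set $V$ over $I$ is the sequence $\Pi_s(V),\dots,\Pi_t(V)$. A left set for $I$ is a subset of $[1,s]$, a right set is a subset of $(t,n]$, and an outer set is either of the two.
\end{definition}

Throughout, $I=(s,t]$ is a window, histories are over $I$ unless stated otherwise, and $\cl_\tau$ is the span in $\N_\tau/B_t$. During the times of $I$, a left set consists of columns and a right set consists of rows. In particular, an outer set contains no edges.

The matroid $\N_\tau/B_t$ has basis $(\tau,t]$. If $X$ is a left set and $Q$ is a union of blocks of $\Pi_\tau(I\cup X)$, then $Q$ is spanned by its own rows. Hence, for every $f\le s$,
\begin{equation}\label{eq:span}
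f\in\cl_\tau(Q)\iff\text{all the neighbors of $f$ in $I$ at time $\tau$ lie in $Q$.}
\end{equation}

The neighbors of an outer element can change at every step. The next lemma shows that, for connectivity purposes, they can be replaced by a monotone family of sets. These sets are used only in the analysis.

\begin{lemma}\label{lem:trace}
For each $x\notin I$ there are sets $T_s(x),\dots,T_t(x)\subseteq I$ such that a block of $\Pi_\tau(I)$ contains a neighbor of $x$ in $G_\tau$ if and only if it meets $T_\tau(x)$. Moreover:
\begin{romanenumerate}
\item if $x\le s$, the sets decrease with $\tau$, and $x\in\cl_\tau(T_\tau(x))$;
\item if $x>t$, the sets increase with $\tau$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
By duality we may assume $x\le s$. Let $Q_\tau$ be the union of the blocks of $\Pi_\tau(I)$ that contain a neighbor of $x$, and let $T_\tau=Q_s\cap\dots\cap Q_\tau$. By~\eqref{eq:span}, $x\in\cl_\tau(Q_\tau)$.

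We prove $x\in\cl_\tau(T_\tau)$ by induction, the case $\tau=s$ being clear. Since spans grow with time, $x\in\cl_\tau(T_{\tau-1})$. Let $r$ be the rank function of $\N_\tau/B_t$, and write $T=T_{\tau-1}$ and $Q=Q_\tau$. As $Q$ is a separator of $(\N_\tau/B_t)|I$, we have $r(T)+r(Q)=r(T\cup Q)+r(T\cap Q)$. Submodularity applied to $T+x$ and $Q+x$ gives
\[
r((T\cap Q)+x)\le r(T)+r(Q)-r(T\cup Q)=r(T\cap Q),
\]
as required.

Finally, $T_\tau\subseteq Q_\tau$. The union of the blocks that meet $T_\tau$ spans $x$, so by~\eqref{eq:span} it contains all of $Q_\tau$.
\end{proof}

\begin{definition}[Harmless elements]
Let $X+x$ be an outer set with $x\notin X$. We say that $x$ is harmless for $X$ if, at every time $\tau$ of $I$, its neighbors in $I$ meet at most one block of $\Pi_\tau(I\cup X)$.
\end{definition}

Adding a harmless element merges no blocks: at each time it joins one block or is isolated. A harmless element remains harmless when $X$ grows.

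\begin{lemma}\label{lem:harmless}
In any outer set $X$, fewer than $|I|$ elements $x$ fail to be harmless for $X-x$.
\end{lemma}
\begin{proof}
Scan the times in the direction in which the sets $T_\tau(x)$ grow, and select elements of $X$ as follows. At time $\tau$, consider the finest partition of $I$ in which $T_\tau(y)$ lies within a block for every selected $y$. While some $T_\tau(x)$ meets two blocks, select $x$ and update the partition. The partition only gets coarser during the scan, and each selection merges blocks. So fewer than $|I|$ elements are selected.

If $x$ is never selected, then for every $\tau$ the set $T_\tau(x)$ lies within one block of $\Pi_\tau(I\cup X-x)$. By Lemma~\ref{lem:trace}, so do the neighbors of $x$ in $I$.
\end{proof}

We next bound how often blocks split. For partitions of a set $V$, let $\vee$ denote the finest common coarsening, and let $\rk(\Gamma)$ be $|V|$ minus the number of blocks of $\Gamma$. This is the rank function of the graphic matroid of a complete graph, so it is submodular:
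\begin{equation}\label{eq:sub}
\rk(\Gamma\vee\Theta\vee\Lambda)-\rk(\Gamma\vee\Theta)\le\rk(\Gamma\vee\Lambda)-\rk(\Gamma).
\end{equation}
The \emph{split number} of a sequence $\Gamma=(\Gamma_s,\dots,\Gamma_t)$ of partitions is
\[
\spl(\Gamma)=\sum_{\tau=s+1}^t\bigl(\rk(\Gamma_{\tau-1}\vee\Gamma_\tau)-\rk(\Gamma_\tau)\bigr).
\]
Two applications of~\eqref{eq:sub} give $\spl(\Gamma\vee\Theta)\le\spl(\Gamma)+\spl(\Theta)$, where the join is taken at each time. A sequence that only gets finer, or only gets coarser, has split number at most $|V|$. When we join partitions of different sets, we first extend them by singletons.

\begin{lemma}\label{lem:splits}
For any outer set $X$, the history of $I\cup X$ has split number $O(h|I|+|X|)$.
\end{lemma}
\begin{proof}
Let $\Theta_\tau$ be the finest partition of $I\cup X$ in which each set $T_\tau(x)+x$, $x\in X$, lies within a block. By Lemma~\ref{lem:trace}, $\Pi_\tau(I\cup X)=\Pi_\tau(I)\vee\Theta_\tau$, and the sequence $\Theta$ is monotone. So the split number is at most $S(I)+|I\cup X|$, where $S(I)$ is the split number of the history of $I$ over $I$.

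Each half of $I$ is an outer set for the other half. Applying the bound just proved to the halves $I_1$ and $I_2$ gives $S(I)\le S(I_1)+S(I_2)+2|I|$. Since $S$ vanishes on singletons, $S(I)\le 2h|I|$.
\end{proof}

\section{Anchors}\label{sec:anchors}

To compute a history we must also make sure that no edge runs between two blocks. We cannot afford to check each column at each time. Instead we check one circuit that represents the column during a whole range of times.

\begin{definition}[Anchor]
An anchor for $f$ is a tuple $\gamma=(f,P,\sigma,\tau,u)$, with $f\le\sigma\le\tau\le u$ and $P\subseteq[1,u]-f$, such that $P\cup B_u$ is independent in $\N_\sigma$ and spans $f$ there. The anchor is active at the times in $[\sigma,\tau]$. We write $Z_\gamma$ for the unique circuit of $\N_\sigma$ in $(P\cup B_u)+f$.
\end{definition}

A set $Y$ meets $Z_\gamma$ if and only if $((P\cup B_u)+f)\setminus Y$ is independent in $\N_\sigma$. So one call decides whether $Y\cap Z_\gamma$ is empty. If it is not, binary search finds one of its elements with $O(h)$ calls. We never compute $Z_\gamma$ in full.

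\begin{lemma}\label{lem:anchor}
Let $\gamma=(f,P,\sigma,\tau,u)$ be active at time $\rho$. Let $b\notin P$ be a row at time $\rho$ with no neighbor in $P$ in $G_\rho$. Then $fb$ is an edge of $G_\rho$ if and only if $b\in Z_\gamma$.
\end{lemma}
\begin{proof}
The flat $H=\spn_\rho(B_\rho-b)$ contains $P$ and $B_u-b$, so $Z_\gamma\setminus H\subseteq\{f,b\}$. The set $Z_\gamma$ is a union of circuits of $\N_\rho$, so it cannot have exactly one element outside a flat. As $f\in Z_\gamma$ and $b\notin H$, we conclude that $f\notin H$ if and only if $b\in Z_\gamma$.
\end{proof}

\begin{definition}[Cover]
A cover of a set $V\supseteq I$ over $I$ is a list of anchors $(f,P,\sigma,\tau,u)$, with $s\le\sigma$ and $u\le t$, such that at every time $\rho$ of $I$:
\begin{romanenumerate}
\item every column in $V$ has an active anchor;
\item for every active anchor, $P+f$ lies in one block of $\Pi_\rho(V)$, and every column in $P$ has an active anchor earlier in the list.
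\end{romanenumerate}
\end{definition}

The next lemma completes a partial history, provided that it already contains the edges at the element that changes sides in each step.

\begin{lemma}\label{lem:complete}
Suppose we are given a cover of $V$ over $I$ with $a$ anchors, and partitions $\Gamma_s,\dots,\Gamma_t$ of $V$ such that:
\begin{enumerate}[(a)]
\item $\Gamma_\rho$ refines $\Pi_\rho(V)$ for every $\rho$;
\item $P+f$ lies in one block of $\Gamma_\rho$, for every anchor $(f,P,\sigma,\tau,u)$ active at $\rho$;
\item for $\tau\in I$ and $\rho\in\{\tau-1,\tau\}$, the neighbors of $\tau$ in $G_\rho[V]$ lie in its block of $\Gamma_\rho$.
\end{enumerate}
Then the history of $V$ can be computed with $O(a+h(|V|+\spl(\Gamma)))$ calls.
\end{lemma}
\begin{proof}
We coarsen the partitions while preserving (a), (b) and (c). Process the anchors in order. For $\gamma=(f,P,\sigma,\tau,u)$, let $Y$ be the set of elements of $V\cap B_u$ that are separated from $f$ in $\Gamma_\rho$ for some $\rho\in[\sigma,\tau]$. If $Y\cap Z_\gamma=\emptyset$, move on to the next anchor. Otherwise find $b\in Y\cap Z_\gamma$ and a corresponding time $\rho$. Let $[\rho_1,\rho_2]$ be the maximal range of times of $I$ containing $\rho$ such that $f$ and $b$ are separated in $\Gamma_{i-1}\vee\Gamma_i$ for all $i\in(\rho_1,\rho_2]$. Merge the blocks of $f$ and $b$ at all times in $[\rho_1,\rho_2]$, recompute $Y$, and repeat.

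We claim that, once $\gamma$ is processed, at each time when $\gamma$ is active all the neighbors of $f$ in $V$ lie in the block of $f$. Assume this for the earlier anchors, and let $\gamma$ be active at $\rho$. A row $b\in V$ outside the block of $f$ in $\Gamma_\rho$ is not in $P$, by (b). It has no neighbor in $P$, by (b) and the claim for earlier anchors. So, by Lemma~\ref{lem:anchor}, $fb\in G_\rho$ if and only if $b\in Z_\gamma$, in which case $b\in Y$. This proves the claim. It also shows that each pair $f,b$ found by the procedure is an edge of $G_\rho$.

This edge is present throughout $[\rho_1,\rho_2]$. Indeed, suppose it appears or disappears between times $i-1$ and $i$. If $i\in\{f,b\}$, then (c) puts $f$ and $b$ in one block of $\Gamma_{i-1}\vee\Gamma_i$. Otherwise $f<i<b$, and Lemma~\ref{lem:pivot} together with (c) gives the same conclusion. Hence $i\notin(\rho_1,\rho_2]$, and (a) is preserved. At the end every edge lies within a block, so $\Gamma$ is the history of $V$.

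To count the edges found, consider $\spl(\Gamma)$ plus the number of blocks of $\Gamma_s$. Before the merge, $f$ and $b$ are separated at all times in $[\rho_1,\rho_2]$. By~\eqref{eq:sub}, the merge does not increase the terms of $\spl(\Gamma)$ with index in $(\rho_1,\rho_2]$. By maximality, the term with index $\rho_2+1$, if there is one, is unchanged. If $\rho_1>s$, maximality also shows that $\Gamma_{\rho_1-1}\vee\Gamma_{\rho_1}$ is unchanged, so the term with index $\rho_1$ drops by one. If $\rho_1=s$, the number of blocks of $\Gamma_s$ drops by one. Thus at most $|V|+\spl(\Gamma)$ edges are found, with $O(h)$ calls each. Each anchor costs one further call.
\end{proof}

\section{Filters for rows and columns}\label{sec:filters}

We now show how to recognize harmless elements. Rows and columns need different methods, because a call to the matroid does not simulate a call to its dual.

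\paragraph*{Rows}
One anchor tests many rows at once, and this gives an exact filter.

\begin{lemma}\label{lem:rows}
Let $X$ and $Y$ be disjoint right sets. Suppose we know the history of $I\cup X$ and a cover of $I$ over $I$ with $a$ anchors. With $O(ha+h^2|Y|)$ expected calls we can find the elements of $Y$ that are harmless for $X$, and the block that each of them joins at each time.
\end{lemma}
\begin{proof}
Write $\Pi_\rho=\Pi_\rho(I\cup X)$, and let $f_\gamma$ be the element anchored by $\gamma$. For $b\in Y$ and a block $Q$ of $\Pi_\rho$, we claim:
\begin{equation}\label{eq:touch}
\text{$b$ has a neighbor in $Q$ at time $\rho$}\iff\text{some $\gamma$ active at $\rho$ has $f_\gamma\in Q$ and $b\in Z_\gamma$.}
\end{equation}
If $\gamma$ is such an anchor, then its set $P$ lies in $Q$, and by Lemma~\ref{lem:anchor} $b$ has a neighbor in $P+f_\gamma$. Conversely, take the first anchor $\gamma$ in the list that is active at $\rho$ and for which $f_\gamma\in Q$ is a neighbor of $b$. The columns of its set $P$ lie in $Q$ and have earlier active anchors. So they are not neighbors of $b$, and Lemma~\ref{lem:anchor} gives $b\in Z_\gamma$.

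By Lemma~\ref{lem:trace}(ii), the times at which $b$ has a neighbor in $I$ form a range $[\alpha_b,t]$, possibly empty. By~\eqref{eq:touch}, $\alpha_b$ is the least starting time of an anchor with $b\in Z_\gamma$. We find all the $\alpha_b$ with $O(a+h|Y|)$ calls, by scanning the anchors in order of starting time and searching among the rows not yet found.

Let $D_\gamma$ be the set of elements of $I$ that share a block of $\Pi_\rho$ with $f_\gamma$ at every time $\rho$ when $\gamma$ is active. For each $b\in Y$ keep a set $C(b)$, initially $I$, and a sample of $32h$ independent uniform elements of $C(b)$. Scan the anchors repeatedly. At $\gamma$, the \emph{suspects} are the rows $b$ such that $C(b)\neq\emptyset$ and at most half of the sample of $b$ lies in $D_\gamma$. Find all the suspects in $Z_\gamma$. For each of them, replace $C(b)$ by the strictly smaller set $C(b)\cap D_\gamma$, and draw a new sample if this set is nonempty. Stop after a scan with no change.

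We claim that $b$ is harmless if and only if its final set $C(b)$ is nonempty. If $b$ never has a neighbor, both statements hold. Suppose $b$ is harmless and $\alpha_b$ exists, and pick $g\in T_{\alpha_b}(b)$. By Lemma~\ref{lem:trace}, from time $\alpha_b$ on, $g$ lies in the block containing the neighbors of $b$. By~\eqref{eq:touch}, $g\in D_\gamma$ whenever $b\in Z_\gamma$, so $g$ is never removed from $C(b)$. Conversely, suppose the final $C(b)$ is nonempty. Then every $\gamma$ with $b\in Z_\gamma$ has more than half of the final sample in $D_\gamma$. By~\eqref{eq:touch}, any block containing a neighbor of $b$ contains more than half of this sample. At each time there is at most one such block. So $b$ is harmless, and it joins that block at each time from $\alpha_b$ on.

It remains to count calls. A sample is \emph{good} if more than half of it lies in $D_\gamma$ for every $\gamma$ with $|D_\gamma\cap C(b)|\ge\frac34|C(b)|$. There are at most $n^3$ distinct sets $D_\gamma$. By Hoeffding's inequality, a new sample fails to be good with probability at most $n^3e^{-4h}\le\frac12$. A change that follows a good sample leaves at most $\frac34$ of $C(b)$, so $O(h)$ such changes empty it. Thus each row changes $O(h)$ times in expectation, with an exponential tail, and the maximum over all rows is also $O(h)$ in expectation. A row that survives a whole scan unchanged never changes again, so we expect $O(h)$ scans. A scan costs $a$ calls, plus $O(h)$ for each change.
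\end{proof}

\paragraph*{Columns}
The filter for columns must also produce anchors. It may reject harmless elements, but only a few of them in the sense of (ii) below.

\begin{lemma}\label{lem:columns}
Let $X$ be a left set. From the history of $I\cup X$ we can build, with $O(h|I\cup X|)$ calls, a deterministic test $\Phi_X$ that accepts or rejects any given $f\in[1,s]\setminus X$ with $O(h^2)$ calls. These tests have the following properties.
\begin{romanenumerate}
\item If $\Phi_X$ accepts $f$, then $f$ is harmless for $X$. The test also outputs at most $h+2$ anchors $(f,P,\sigma,\tau,t)$ whose ranges partition the times of $I$. In each of them $P\subseteq I\cup X$, and $P+f$ lies in one block of $\Pi_\rho(I\cup X+f)$ for all $\rho\in[\sigma,\tau]$. The set $P$ is empty exactly when $f$ has no neighbor in $I$ at those times.
\item For every left set $X$, at most $(h+2)|I|$ elements $f\in X$ are rejected by $\Phi_{X-f}$.
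\item If $|I|=1$, every element is accepted.
\end{romanenumerate}
\end{lemma}
\begin{proof}
Write $\Pi_\rho=\Pi_\rho(I\cup X)$. We define a tree with root $(s-1,I\cup X)$. For $\tau\le t$, the children of a node $(\tau-1,W)$ are the pairs $(\tau,W\cap Q)$, where $Q$ is a block of $\Pi_\tau$ and $W\cap Q$ meets $I$. So a node at time $\tau$ is a class of elements that have been together at all times up to $\tau$. A child is \emph{heavy} if its parent is not the root and it contains more than half of its parent's elements of $I$. The nodes other than the root split into \emph{heavy paths}. Each such path starts at a non-heavy node, its \emph{top}, and follows heavy children as long as possible. From one top to the next one below it, the number of elements of $I$ at least halves. Hence each element belongs to at most $h+1$ tops.

For each heavy path $(\sigma,W_\sigma),(\sigma+1,W_{\sigma+1}),\dots$, run the greedy algorithm on $W_\sigma$ in $\N_\sigma/B_t$, starting with the elements of the smallest set and working outwards. This gives nested sets $P_\tau$ such that $P_\tau$ is a basis of $W_\tau$ in $\N_\sigma/B_t$. Note that all of them refer to the time $\sigma$ of the top. The total cost is at most $(h+1)|I\cup X|$ calls, and afterwards one call decides whether $f\in\cl_\sigma(W_\tau)$. The test $\Phi_X$ is as follows, with all choices made by a fixed rule.
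\begin{enumerate}
\item Find the first time $\omega\in[s,t]$ with $f\in\cl_\omega(\emptyset)$. Set $\sigma=s$ and let $v$ be the root.
\item While $\sigma<\omega$, do the following.
\begin{enumerate}[(a)]
\item Find a neighbor $b\in I$ of $f$ in $G_\sigma$. Let $(\sigma,W_\sigma)$ be the child of $v$ contained in the block of $b$ in $\Pi_\sigma$. Reject if there is no such child, if it is heavy, or if $f\notin\cl_\sigma(W_\sigma)$.
\item On the heavy path with top $(\sigma,W_\sigma)$, find the largest $\tau<\omega$ with $f\in\cl_\sigma(W_\tau)$. Output $(f,P_\tau,\sigma,\tau,t)$. Set $v=(\tau,W_\tau)$ and $\sigma=\tau+1$.
\end{enumerate}
\item Output $(f,\emptyset,\omega,t,t)$ and accept.
\end{enumerate}
Every search is a binary search. Each iteration enters a new heavy path, so at most $h+1$ iterations are completed. This gives the bound on the number of calls.

For (i), suppose that $f\in\cl_\sigma(W_\tau)$ and $\sigma\le\rho\le\tau<\omega$. Then $f\in\cl_\rho(W_\tau)$, and $W_\tau$ lies in one block of $\Pi_\rho$. By~\eqref{eq:span}, that block contains all the neighbors of $f$ in $I$, and there is at least one because $\rho<\omega$. From time $\omega$ on, $f$ has no neighbor in $I$. This proves (i). For (iii), if $\omega>s$ then $b=t$, and the block of $t$ spans the rank-one matroid $\N_s/B_t$.

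For (ii), consider the tree for $X$. If $(\sigma,W)$ is a node and $x\in W\cap X$, then $T_\sigma(x)\subseteq W$. Indeed, for each $\rho\le\sigma$ we have $T_\sigma(x)\subseteq T_\rho(x)$, and the latter set lies in the block of $x$ in $\Pi_\rho$. By Lemma~\ref{lem:trace}(i), it follows that $W\subseteq\cl_\sigma(W\cap I)$. So the greedy bases of all the tops contain at most $(h+1)|I|$ elements in total. By Lemma~\ref{lem:harmless}, it now suffices to show that $\Phi_{X-f}$ accepts every $f\in X$ that is harmless for $X-f$ and lies in none of these bases.

For such an $f$, the tree for $X-f$ is obtained by erasing $f$ from the nodes of the tree for $X$, and it has the same heavy paths. We use the names of the nodes for $X$. For $\tau<\omega$, let $A_\tau$ be the set of elements that share a block with $f$ at all times up to $\tau$. It contains the nonempty set $T_\tau(f)$, so the pairs $(\tau,A_\tau)$ form a path down from the root. We show that each iteration begins with $(\sigma,A_\sigma)$ a non-heavy child of $v$, and does not reject. The first statement holds initially.

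Given that statement, step (a) selects $W_\sigma=A_\sigma$. Let $\tau<\omega$ be the last time at which the heavy path satisfies $W_\tau=A_\tau$. The greedy basis of $W_\tau$ avoids $f$, so $f\in\cl_\sigma(W_\tau-f)$ and step (a) does not reject. Suppose $f\in\cl_\sigma(W_{\tau'}-f)$ for some $\tau'$ on the path with $\tau<\tau'<\omega$. By the proof of (i), $f$ would share a block with $W_{\tau'}$ throughout $[\sigma,\tau']$. Then $W_{\tau'}=A_{\tau'}$, a contradiction. So step (b) selects $\tau$. If $\tau+1<\omega$, the child $(\tau+1,A_{\tau+1})$ is not heavy, by the choice of $\tau$. This completes the induction.
\end{proof}

\section{Algorithmic implementation and lower bounds}\label{sec:alg}

\subsection{An algorithm for flags}

Working from the smallest windows to the largest, we compute for every window $I$ a history and a cover of $I$ over $I$. For $I=\{t\}$ the history is trivial, and the cover is the single anchor $(t,\emptyset,t,t,t)$. For larger windows we use the following procedure. Its input is a window $J$ and an outer set $F$ with $|F|=|J|$. It assumes that all windows $I\subseteq J$ have already been treated.

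\medskip\noindent\textbf{Procedure $\Ext(J,F)$.}
\begin{enumerate}
\item Order $F$ uniformly at random and cut it into batches $\Delta_0,\Delta_1,\dots$ of sizes $1,1,2,4,\dots,|F|/2$. For every window $I\subseteq J$ set $X(I)=\emptyset$. If $F$ is a left set, store the test $\Phi_\emptyset$ at $I$.
\item For $j=0,1,\dots$, run the following \emph{round}.
\begin{enumerate}[(a)]
\item Send $\Delta_j$ to $J$, and process the windows from large to small. A row sent to $I$ is accepted if it is harmless for $X(I)$, which we decide by Lemma~\ref{lem:rows}. A column sent to $I$ is accepted if any of the tests stored at $I$ accepts it, and we record the anchors output by one such test. Rejected elements are sent to both halves of $I$.
\item Process the windows from small to large. Add to $X(I)$ all the elements sent to $I$ in this round, accepted or not, and compute the history of $I\cup X(I)$ by Lemma~\ref{lem:update} below. If $F$ is a left set, build $\Phi_{X(I)}$ and add it to the tests stored at $I$.
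\end{enumerate}
\item Return the history of $J\cup F$ over $J$, and the recorded anchors in order of rounds.
\end{enumerate}

There are at most $h$ rounds. A window with one element rejects nothing, by Lemma~\ref{lem:columns}(iii) for columns and trivially for rows. So a column sent to $I$ receives, in the same round, anchors that together are active at all the times of $I$. Let $a(I)$ be the number of anchors in the cover of $I$, plus the number recorded so far at windows inside $I$ in the current execution of \Ext.

\begin{lemma}\label{lem:update}
In step 2(b), the history of $I\cup X(I)$ can be computed with $O(a(I)+h^2|I|+h|X(I)|)$ calls.
\end{lemma}
\begin{proof}
Let $K\subseteq X(I)$ be the set of elements rejected at $I$ so far. Every accepted element is harmless for a set of elements that were sent to $I$ in earlier rounds. By induction on the rounds, it is therefore harmless for $K$. The filters tell us which block it joins at each time. So it is enough to compute the history of $V=I\cup K$. If $|I|=1$ then $K=\emptyset$ and there is nothing to do.

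Otherwise let $I_1,I_2$ be the halves of $I$. We have $X(I_1)=X(I_2)=K$, so we already know the history of $I_i\cup K$ over $I_i$, for $i=1,2$. Extend these two histories to the remaining times of $I$ by partitions into singletons, which adds at most $|V|$ to their split numbers. Let $\Gamma$ be their join with the history of $I$. By Lemma~\ref{lem:splits} and subadditivity, $\spl(\Gamma)=O(h|I|+|K|)$.

Form a list consisting of the cover of $I$ followed, in order of rounds, by the anchors recorded at windows properly inside $I$. Every column of $V$ has an active anchor at every time. Consider an anchor $(f,P,\sigma,\tau,u)$ recorded at $I'\subseteq I_i$. Its set $P$ consists of elements of $I'$ and of elements sent to $I'$ in earlier rounds. So, whenever the anchor is active, the columns in $P$ have earlier active anchors. Since $X(I')\subseteq K$, Lemma~\ref{lem:columns}(i) puts $P+f$ in one block of $\Pi_\rho(I_i\cup K)$ for $\rho\in[\sigma,\tau]$. Hence the list is a cover of $V$, and conditions (a) and (b) of Lemma~\ref{lem:complete} hold.

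For condition (c), let $\tau\in I_i$. Both $\tau-1$ and $\tau$ are times of $I_i$. The edges from $\tau$ to $I$ are accounted for by the history of $I$, and those to $K$ by the history of $I_i\cup K$. Lemma~\ref{lem:complete} now gives the result.
\end{proof}

\begin{lemma}\label{lem:sample}
For every window $I\subseteq J$, the expected number of elements rejected at $I$ during $\Ext(J,F)$ is $O(h^2|I|)$.
\end{lemma}
\begin{proof}
The windows that an element reaches in a round depend only on that element and on the earlier batches. Moreover, a window that would accept an element in one round would also accept it in every later round. For rows this holds because harmlessness is monotone. For columns it holds because old tests are kept.

Condition on $\Delta_0,\dots,\Delta_{j-1}$. Let $X'$ be the value of $X(I)$ before round $j$. Let $R$ be the set of remaining elements of $F$ that would reach $I$ if they were in $\Delta_j$. After round $j$ we have $X(I)=X'\cup(R\cap\Delta_j)$. Let $f$ be the element in a fixed position of $\Delta_{j+1}$, and condition further on the set $\Delta'=\Delta_j+f$. Then $f$ is uniform in $\Delta'$, and the set $X''=X'\cup(R\cap\Delta')$ is fixed.

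Suppose $f$ is rejected at $I$. It was then rejected by all the larger windows containing $I$, so $f\in R$ by the first paragraph. Hence $f\in X''$, and $X(I)=X''-f$ when $f$ is tested. So $f$ is rejected by $\Phi_{X''-f}$ if it is a column, and it is not harmless for $X''-f$ if it is a row. By Lemmas~\ref{lem:columns}(ii) and~\ref{lem:harmless}, this happens for at most $d=(h+2)|I|$ choices of $f$. The probability is therefore at most $d/(|\Delta_j|+1)$. Since $|\Delta_{j+1}|\le2|\Delta_j|$, we expect at most $2d$ rejections in round $j+1$. Round $0$ has at most one rejection, and there are at most $h$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $I$ be a window with halves $I_1$ and $I_2$, in this order. The executions $\Ext(I_1,I_2)$ and $\Ext(I_2,I_1)$ give the history of $I$ over $I_1$ and over $I_2$, and hence over $I$. Concatenate the cover of $I_1$, the cover of $I_2$, and the anchors returned by $\Ext(I_2,I_1)$. By the argument in Lemma~\ref{lem:update}, this is a cover of $I$ over $I$. The history of the largest window is the required output, and it is correct for all random choices.

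\emph{Number of calls.} Consider one execution $\Ext(J,F)$ with $|J|=k$. The sizes of the windows inside $J$ add up to $O(hk)$. By Lemma~\ref{lem:sample}, the expected final value of $\sum_I|X(I)|$ is $O(h^3k)$. So the execution records $O(h^4k)$ anchors in expectation. Summing over the at most $h$ window sizes, the cover of any window $I$ has expected size $O(h^5|I|)$. An anchor recorded in the current execution is counted in $a(I)$ for at most $h+1$ windows. Therefore $\sum_{I\subseteq J}a(I)$ has expectation $O(h^6k)$. The expected numbers of calls in the execution are as follows.
\begin{itemize}
\item Testing columns takes $O(h^3)$ calls for each element sent to a window, so $O(h^6k)$ in total.
\item Building column tests takes $O(h^4k)$ calls per round.
\item Updating histories takes $O(h^6k)$ calls per round, by Lemma~\ref{lem:update}.
\item Filtering rows takes $O(h^7k)$ calls per round, by Lemma~\ref{lem:rows}.
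\end{itemize}
Thus the execution makes $O(h^8k)$ calls. The sizes of all windows add up to $O(hn)$, so the total is $O(h^9n)$.

\emph{Running time.} Store a sequence of partitions of $V$ as a table of block labels, and relabel the smaller block in each merge. Maintain the joins of consecutive partitions in the same way. For every dyadic range of times, maintain also the common refinement of its partitions. Here an element is labeled by the pair of its labels in the two subranges, renamed through a dictionary. Each element is relabeled $O(h)$ times in each partition, and each relabeling updates $O(h)$ refinements. So this structure costs $\Ot(n|V|)$ time per history. It lists the elements that share a block with $f$ throughout a given range in $\Ot(n)$ time.

Consequently, each search and each new edge in Lemma~\ref{lem:complete} takes $\Ot(n)$ further time. So do the computation of one set $D_\gamma$, of one set of suspects, and of one change in Lemma~\ref{lem:rows}. The same bound holds for running a column test and for inserting an accepted element into a history. The tree of Lemma~\ref{lem:columns} is built in $\Ot(n|I\cup X|)$ time. Altogether the time is $\Ot(n)$ times the quantities counted above, which is $\Ot(n^2)$ in expectation.
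\end{proof}

\subsection{Lower bounds}

The first three bounds below show that Theorem~\ref{thm:main} is optimal up to polylogarithmic factors. The second is a direct consequence of~\cite{AR}. The fourth shows that a whole flag is strictly harder to decompose than a single matroid.

\begin{theorem}
The following bounds hold for the worst-case expected cost of any algorithm that is always correct.
\begin{romanenumerate}
\item Finding a minimum cost feasible query takes $\Omega(n)$ calls.
\item Finding $\core$ and the classes of Theorem~\ref{thm:MS} takes $\Omega(n\log n)$ calls.
\item Finding a minimum cost feasible query takes $\Omega(n^2)$ area tests.
\item Finding the components of all the matroids of a flag takes $\Omega(n\log^2n)$ calls.
\end{romanenumerate}
\end{theorem}
\begin{proof}
A binary decision tree that distinguishes $k$ inputs has average depth at least $\log_2k$. We use unit costs throughout.

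(i) Take a rank-one matroid whose set $S$ of non-loops has at least two elements, and let every area be $[0,1]$. By Theorem~\ref{thm:MS} the unique optimum is $S$. There are $2^n-n-1$ choices of $S$.

(ii) If every area is $\{0,1\}$, then $\core$ is empty and the classes are the components of $\M$. Computing these takes $\Omega(n\log n)$ calls~\cite{AR}.

(iii) Let $n=2m\ge4$, and take the uniform matroid of rank $m$ on $e_1,\dots,e_m,f_1,\dots,f_m$. Set $\A(e_i)=\{i-1,i\}$ and $\A(f_j)=\{0,1,\dots,m\}$. The minor $\M'_{e_i}$ is a connected uniform matroid on $e_i,f_1,\dots,f_m$, and $\mi(e_i)=\emptyset$. So $\{e_i\}$ is a class, and every optimum omits $e_i$. Adding the point $i-\frac12$ to $\A(f_j)$ puts $e_i$ in $\core$, and changes the answer to just one area test, the one for $e_i$ and $f_j$. Hence all these $m^2$ tests must be made.

(iv) By the reduction in Section~\ref{sec:prelim}, which costs $O(n\log n)$ calls, it suffices to prove the bound for the matroids $\M_j$. Let $m$ be a power of $8$. We define a bipartite graph $H$ on $x_1,\dots,x_m,y_1,\dots,y_m$. For each \emph{scale} $\ell\in\{1,8,64,\dots,m/8\}$, cut the indices into consecutive groups of size $\ell$. Choose any perfect matching between the $y$'s of each group and the $x$'s of the group two places later, if that group exists. An edge $y_ix_j$ of scale $\ell$ has \emph{length} $j-i\in(\ell,3\ell)$. The number of such graphs is $\prod_\ell(\ell!)^{m/\ell-2}=2^{\Omega(m\log^2m)}$.

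Let $\M$ be the binary matroid with basis $x_1,\dots,x_m$ and fundamental graph $H$. Choose intervals so that all the $x$'s are born first; then, for $i=1,\dots,m$, the element $y_i$ is born and $x_i$ dies; and finally the $y$'s die. For real $p$, let $H^p$ consist of the edges $y_ix_j$ with $i\le p\le j$. Right after the death of $x_i$, the current minor has a fundamental graph with edge set $H^{i+1/2}$. So it suffices to show that the components of the graphs $H^p$, for half-integers $p$, determine $H$.

Every $H^p$ is a forest. Otherwise take an edge of largest scale $\ell$ on a cycle. One of its ends has index at distance more than $\ell/2$ from $p$. The other edge of the cycle at that end has a smaller scale, hence length less than $3\ell/8$, so it cannot be in $H^p$.

Suppose that $H\ne\bar H$ give the same components. Let $y_ix_j$ be a longest edge of their symmetric difference, say in $H$. For each half-integer $p\in(i,j)$ there is a path from $y_i$ to $x_j$ in $\bar H^p$. The paths for $p$ and $p+1$ both lie in the forest $\bar H^{p+1/2}$, so all these paths coincide. Every edge $y_{i'}x_{j'}$ of this path thus has $i'\le i$ and $j'\ge j$. It differs from $y_ix_j$, so it is longer, and therefore it belongs to $H$. Together with $y_ix_j$, the path forms a cycle in $H^{i+1/2}$, a contradiction.
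\end{proof}

\end{document}
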